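# A short proof of the second-order Schalkwijk–Kailath rate formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Han and Shamai characterized the best information rate of genuinely second-order Schalkwijk–Kailath (SK) feedback schemes over autoregressive Gaussian channels. We give a short, self-contained proof of their theorem. In suitable coordinates, the receiver's inverse error covariance obeys an affine recursion that does not involve the noise coefficients. One $2\times2$ matrix identity identifies its limit. The rate and the power are both read off from that limit, for distinct, repeated and complex roots at once. The argument also gives a closed formula for schemes of every order.

## 1. The theorem

Let
$$L(z)=\sum_{k=0}^p\ell_kz^k=\prod_{k=1}^p(1+\beta_kz),\qquad p\ge0,\quad|\beta_k|<1,$$
have real coefficients. Then $\ell_0=1$ and $L$ has no zero in $|z|\le1$. The channel is $Y_n=X_n+Z_n$, where $Z$ is the zero-mean stationary Gaussian AR($p$) process with spectral density $|L(e^{i\theta})|^{-2}$. Thus
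$$\sum_{k=0}^p\ell_kZ_{n-k}=W_n,$$
where $W_n$ is standard normal and independent of $(Z_k)_{k<n}$. We write $Y^n=(Y_1,\dots,Y_n)$.

Let $U=(U_1,U_2)$ be a standard normal vector independent of $Z$. The **SK(2) scheme** with real parameters $a,b$ is
$$V_1=U_1,\quad V_2=U_2,\quad V_{n+1}=aV_n+bV_{n-1}\quad(n\ge2),$$
$$X_1=U_1,\quad X_2=U_2,\quad X_n=V_n-\mathbb E[V_n\mid Y^{n-1}]\quad(n\ge3).$$

Let $\gamma_1,\gamma_2$ be the roots of $t^2-at-b$, so that $a=\gamma_1+\gamma_2$ and $b=-\gamma_1\gamma_2$. The scheme is **genuine** if $|\gamma_1|,|\gamma_2|>1$. Let $\mathcal A_2$ be the set of root pairs of genuine schemes. Let $C^{\rm g}_{\rm SK2}(P)$ be the supremum of the information rate $\lim\frac1nI(V^n;Y^n)$ over genuine schemes satisfying
$$\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\mathbb EX_k^2\le P.$$

**Theorem 1** (Su, Han and Shamai [1, Theorem 3.1]). *For every $P>0$,*
$$C^{\rm g}_{\rm SK2}(P)=\sup\{\log|\gamma_1\gamma_2|:\ (\gamma_1,\gamma_2)\in\mathcal A_2,\ P_2(\gamma_1,\gamma_2)=P\}.$$
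*For $\gamma_1\ne\gamma_2$, the function $P_2$ is*
$$P_2=\frac1\Delta\left(\frac{L_{11}}{\gamma_2^2}+\frac{L_{22}}{\gamma_1^2}+\frac{2L_{12}}{\gamma_1\gamma_2}\right),\tag{1}$$
*where*
$$\Delta=(\gamma_1-\gamma_2)^2(L_{11}L_{22}-L_{12}^2),\qquad L_{ij}=\frac{c_ic_jL(\gamma_i^{-1})L(\gamma_j^{-1})}{\gamma_i\gamma_j-1},$$
$$c_1=\frac1{\gamma_1(\gamma_1-\gamma_2)},\qquad c_2=\frac1{\gamma_2(\gamma_2-\gamma_1)}.$$
*For $\gamma_1=\gamma_2=\gamma$, it is*
$$P_2=\frac{(\gamma^2-1)^3L'(\gamma^{-1})^2}{\gamma^4L(\gamma^{-1})^4}+\frac{2(\gamma^2-1)^2L'(\gamma^{-1})}{\gamma L(\gamma^{-1})^3}+\frac{\gamma^4-1}{L(\gamma^{-1})^2}.\tag{2}$$

## 2. Previous work and what is new

The only proof of Theorem 1 that I know is the one in [1]. It whitens the noise and estimates the initial vector $U$. The resulting Gram matrices grow exponentially, so their determinants and inverses have to be expanded to find the surviving terms. This is done once for distinct roots and again for a repeated root. A Taylor expansion then connects the two cases.

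There is also a general Kalman-filter approach to such schemes.

- Elia [2], Liu and Elia [3] and Kim [4] relate the rate to the product of the unstable eigenvalues, and the power to an algebraic Riccati equation.
- Fang and Zhu [5, Propositions 1 and 2] observe that, for a state matrix $A$, whitening multiplies the observation vector by the invertible matrix $L(A^{-1})$. They then invoke a convergence theorem for the Kalman filter and a Bode-type identity. Their Theorem 1 evaluates the power when the roots are distinct and the values $L(\gamma_i^{-1})$ all coincide.

The recent papers [6, 7] address a different question: whether SK-type schemes, or feedback filters alone, achieve feedback capacity.

I use the whitening observation of [5], the classical information form of the Kalman filter [8], and the root-scaling argument of [1, Remark 3.3]. Each is proved below where it is used. What is new is the resulting short proof, together with the following single formula, which replaces (1) and (2).

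**Theorem 2.** *For a genuine SK(2) scheme, put*
$$A=\begin{pmatrix}a&1\\b&0\end{pmatrix}.$$
*Then $L(A^{-1})$ is invertible. If $(u,v)$ is the first row of its inverse, then*
$$\frac1nI(V^n;Y^n)\to\log|b|,\qquad \mathbb EX_n^2\to\Pi:=(b^2-1)(u^2+v^2)+2a(b+1)uv.\tag{3}$$

The proof estimates the current state of the filtered message, in companion coordinates. It needs no Riccati theory, matrix inversion lemma, solution of the recursion for $V_n$, or asymptotic expansion. Distinct and repeated roots are separated only at the end, to check that (3) agrees with the printed expressions (1) and (2).

Section 3 is the complete proof of Theorems 1 and 2. Section 4 contains two complements that are not needed for it.

## 3. The proof

### Proof of Theorem 2

All the random variables are linear in $(U,Z)$. They are therefore jointly Gaussian, and conditional covariances are nonrandom. Let $e=(1,0)^\top$.

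**Step 1: choose the state.** The vectors $T_n=(V_n,\ V_{n+1}-aV_n)^\top$ satisfy $T_{n+1}=AT_n$. The eigenvalues of $A$ are $\gamma_1,\gamma_2$, so those of $L(A^{-1})$ are $L(\gamma_i^{-1})\ne0$. Hence
$$S_n:=L(A^{-1})\,T_n$$
is an invertible linear function of $U$, and
$$S_{n+1}=AS_n,\qquad V_n=(u,v)\,S_n.$$

For $n>p$ we have $S_n=\sum_k\ell_kT_{n-k}$, so
$$\sum_{k=0}^p\ell_k(V_{n-k}+Z_{n-k})=e^\top S_n+W_n.$$
Each $V_j+Z_j$ differs from $Y_j$ by a linear function of $Y^{j-1}$. Since $\ell_0=1$, it follows that
$$Y_n=e^\top S_n+W_n+(\text{a linear function of }Y^{n-1})\qquad(n>p),\tag{4}$$
where $W_n$ is independent of $(U,Y^{n-1})$.

**Step 2: apply Bayes' rule.** The vector $(U,Y^{n-1})$ is a unit-triangular linear image of the nondegenerate Gaussian vector $(U,Z^{n-1})$. So $\Sigma_n=\operatorname{Cov}(S_n\mid Y^{n-1})$ is invertible. Put $J_n=\Sigma_n^{-1}$.

By (4), observing $Y_n$ multiplies the conditional density of $S_n$ at $s$ by a factor proportional to $\exp(-\frac12(\eta-e^\top s)^2)$, where $\eta$ is determined by $Y^n$. This adds $ee^\top$ to the inverse covariance. Since $S_n=A^{-1}S_{n+1}$, we obtain
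$$A^\top J_{n+1}A=J_n+ee^\top\qquad(n>p).\tag{5}$$

**Step 3: identify the limit.** Direct multiplication gives
$$A^\top KA=K+d\,ee^\top,\qquad\text{where}\quad K=\begin{pmatrix}b-1&-a\\-a&b-1\end{pmatrix}$$
and
$$d=(b+1)\big((b-1)^2-a^2\big)=(1-\gamma_1\gamma_2)(1-\gamma_1^2)(1-\gamma_2^2)\ne0.$$
So $J=K/d$ is an invertible fixed point of (5), and
$$J_{n+1}-J=(A^{-1})^\top(J_n-J)A^{-1}.$$
Both eigenvalues of $A$ lie outside the unit circle, so $A^{-n}\to0$ and $J_n\to J$. Therefore
$$\Sigma_n\to J^{-1}=(b+1)\begin{pmatrix}b-1&a\\a&b-1\end{pmatrix}.\tag{6}$$

**Step 4: read off the power and the rate.** For $n\ge3$,
$$\mathbb EX_n^2=\operatorname{Var}(V_n\mid Y^{n-1})=(u,v)\,\Sigma_n\,(u,v)^\top\to\Pi.$$
By (4) and (6), for $n>p$,
$$\operatorname{Var}(Y_n\mid U,Y^{n-1})=1,\qquad\operatorname{Var}(Y_n\mid Y^{n-1})=1+e^\top\Sigma_ne\to b^2.\tag{7}$$
Thus $I(U;Y_n\mid Y^{n-1})\to\log|b|$. Each of these informations is finite, by the nondegeneracy noted in Step 2. For $n\ge2$, the chain rule now gives
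$$\frac1nI(V^n;Y^n)=\frac1nI(U;Y^n)=\frac1n\sum_{k=1}^nI(U;Y_k\mid Y^{k-1})\to\log|b|.\qquad\square$$

### Proof of Theorem 1

By Theorem 2, $C^{\rm g}_{\rm SK2}(P)$ is the supremum of $\log|\gamma_1\gamma_2|$ over the pairs in $\mathcal A_2$ with $\Pi\le P$.

**The constraint may be taken with equality.** By its definition, $\Pi$ is continuous on $\mathcal A_2$. Since $\operatorname{Var}(Y_n\mid Y^{n-1})\le\mathbb E(X_n+Z_n)^2$, (7) gives
$$b^2\le2\Pi+2\,\mathbb EZ_1^2.$$
Multiply both roots by a real $\lambda\ge1$. The pair stays in $\mathcal A_2$, the rate increases with $\lambda$, and $\Pi\to\infty$ as $\lambda\to\infty$. So any pair with $\Pi<P$ is beaten by one with $\Pi=P$.

**The formulas agree.** It remains to check that $\Pi=P_2$. Write
$$x=\gamma_1,\quad y=\gamma_2,\quad m=xy,\quad h(t)=1/L(t^{-1}).$$
Then (3) reads
$$\Pi=(m-1)\big[(m+1)(u^2+v^2)-2(x+y)uv\big].$$
Let $r$ be the polynomial of degree at most one that agrees with $h$ at $x$ and $y$, or is tangent to $h$ if $x=y$. By Cayley–Hamilton, $L(A^{-1})^{-1}=h(A)=r(A)$. Reading off the first row, $v$ is the slope of $r$, and $u=r(a)=h(x)+yv$.

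If $x=y=\gamma$, then $v=h'$ and $u=h+\gamma h'$, with $h$ and $h'$ evaluated at $\gamma$. Hence
$$\Pi=(\gamma^2-1)^3h'^2+2\gamma(\gamma^2-1)^2hh'+(\gamma^4-1)h^2.\tag{8}$$
This is (2), because $h'(\gamma)=L'(\gamma^{-1})/\big(\gamma^2L(\gamma^{-1})^2\big)$.

If $x\ne y$, put $h_1=h(x)$ and $h_2=h(y)$. Then
$$u=\frac{xh_1-yh_2}{x-y},\qquad v=\frac{h_1-h_2}{x-y}.$$
Collecting the terms in $h_1^2$, $h_2^2$ and $h_1h_2$ gives
$$\Pi=\frac{(m-1)^2}{(x-y)^2}\left[(x^2-1)h_1^2+(y^2-1)h_2^2-\frac{2(x^2-1)(y^2-1)}{m-1}h_1h_2\right].\tag{9}$$
On the other hand, since $(m-1)^2-(x^2-1)(y^2-1)=(x-y)^2$, the two factors in (1) are
$$\frac1\Delta=m^2(m-1)^2(x^2-1)(y^2-1)h_1^2h_2^2$$
and
$$\frac1{m^2(x-y)^2}\left[\frac1{(x^2-1)h_1^2}+\frac1{(y^2-1)h_2^2}-\frac2{(m-1)h_1h_2}\right].$$
Their product is (9). $\square$

Since $P_2=\Pi$, the continuity of $P_2$ across repeated roots [1, Remark 3.2] needs no separate argument. Also, (8) tends to $0$ as $\gamma\downarrow1$, so the supremum in Theorem 1 is over a nonempty set.

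## 4. Two complements

### 4.1 Schemes of any order

The study of orders $q>2$ is proposed in [1]. Only the evaluation of the fixed point in Step 3 needs a new argument.

Let $q\ge1$, and let $\chi(t)=t^q-a_1t^{q-1}-\dots-a_q$ be a real polynomial whose roots $\gamma_1,\dots,\gamma_q$ all have modulus greater than one. The genuine SK($q$) scheme has $X_n=V_n=U_n$ for $n\le q$, where $U$ is a standard normal vector in $\mathbb R^q$ independent of $Z$. For $n>q$,
$$V_n=\sum_{j=1}^qa_jV_{n-j},\qquad X_n=V_n-\mathbb E[V_n\mid Y^{n-1}].$$

Let $A$ have first column $(a_1,\dots,a_q)^\top$, ones on the superdiagonal, and zeros elsewhere. Put
$$e=(1,0,\dots,0)^\top,\qquad w(t)=(t^{q-1},\dots,t,1)^\top,\qquad\chi^*(t)=t^q\chi(1/t).$$
The *Schur–Cohn matrix* $\Sigma$ of $\chi$ is defined by
$$w(s)^\top\Sigma\,w(t)=\frac{\chi(s)\chi(t)-\chi^*(s)\chi^*(t)}{1-st}.\tag{10}$$
The numerator vanishes when $st=1$, so the right side is a polynomial of degree less than $q$ in each variable.

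**Theorem 3.** *The genuine SK($q$) scheme has information rate $\log|a_q|$, and*
$$\mathbb EX_n^2\to P_q:=g^\top\Sigma g,\qquad g^\top=e^\top L(A^{-1})^{-1}.$$
*If the roots are distinct, then*
$$P_q=\sum_{i,j=1}^q\frac{\rho_i\rho_j}{\gamma_i\gamma_j-1},\qquad\rho_i=\frac{\chi^*(\gamma_i)}{\chi'(\gamma_i)L(\gamma_i^{-1})}.$$
*The rate supremum of these schemes under power constraint $P$ is $\sup\{\log|a_q|:P_q=P\}$.*

*Proof.* The matrix with rows $e^\top,e^\top A,\dots,e^\top A^{q-1}$ is unit triangular. So there is an invertible linear function $T_1$ of $U$ with $e^\top A^{n-1}T_1=V_n$ for $n\le q$. By Cayley–Hamilton this holds for all $n$.

Put $T_n=A^{n-1}T_1$. Steps 1 and 2 apply unchanged. As in Step 3, $J_n$ converges to the fixed point of (5), namely
$$J=\sum_{k\ge1}(A^{-k})^\top ee^\top A^{-k}.$$

We claim that $J^{-1}=\Sigma$. This is a form of the classical formula for the inverse of an autoregressive covariance matrix [9], and we include a proof.

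From $w(z)^\top(zI-A)=\chi(z)e^\top$ we get, for $|z|=1$,
$$\frac{w(z)^\top}{\chi(z)}=-\sum_{k\ge1}z^{k-1}e^\top A^{-k}.$$
By Parseval's identity,
$$J=\frac1{2\pi i}\oint_{|z|=1}\frac{w(\bar z)w(z)^\top}{|\chi(z)|^2}\frac{dz}z.$$
On the unit circle, $|\chi(z)|^2=\chi(z)\chi(\bar z)=\chi^*(z)\chi^*(\bar z)$. So for $|s|<1$, (10) gives
$$w(s)^\top\Sigma J=\frac1{2\pi i}\oint_{|z|=1}\left(\frac{\chi(s)}{\chi(z)}-\frac{\chi^*(s)}{\chi^*(z)}\right)\frac{w(z)^\top}{z-s}\,dz.$$
The first term contributes $w(s)^\top$ by Cauchy's formula. The second contributes zero, because its integrand has all its poles inside the circle and is $O(|z|^{-2})$ at infinity. Hence $\Sigma J=I$.

Comparing top coefficients in (10) gives $e^\top\Sigma e=a_q^2-1$. Step 4 and the scaling argument now apply with $a_q$ in place of $b$.

For distinct roots, Lagrange interpolation gives $e=\sum_iw(\gamma_i)/\chi'(\gamma_i)$. Since $w(\gamma_i)^\top A=\gamma_iw(\gamma_i)^\top$, we have
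$$g=\sum_i\frac{w(\gamma_i)}{\chi'(\gamma_i)L(\gamma_i^{-1})}.$$
Substituting this into $g^\top\Sigma g$ and using (10) gives the double sum. $\square$

For $q=1$ this gives $P_1(\gamma)=(\gamma^2-1)h(\gamma)^2$, the SK(1) power formula of [1, Theorem 2.3].

### 4.2 Schemes that are not genuine

For completeness we also recover the fact that Theorem 1 gives the supremum over the whole SK(2) class.

**Proposition 4** ([1, Lemma 3.4 and Corollary 3.5]). *Every SK(2) scheme that satisfies the power constraint has information rate at most $C^{\rm g}_{\rm SK2}(P)$.*

*Proof.* Write $V^n=D_n\xi$, where $\xi$ is any fixed invertible linear image of $U$, with covariance $C$. Let $d_{1,n},d_{2,n}$ be the columns of $D_n$. Observing $Y^n$ is equivalent to observing $V^n+Z^n$. Also $\operatorname{Cov}(Z^n)^{-1}$ has norm at most $\max_{|z|=1}|L(z)|^2$. Hadamard's inequality therefore gives
$$\begin{aligned}2I(U;Y^n)&=\log\det C+\log\det\big(C^{-1}+D_n^\top\operatorname{Cov}(Z^n)^{-1}D_n\big)\\&\le\sum_{j=1}^2\log(1+\|d_{j,n}\|^2)+O(1).\end{aligned}$$
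If neither root has modulus greater than one, the columns grow at most polynomially and the rate is zero.

In the remaining non-genuine case, the roots are real numbers $\gamma,\delta$ with $|\gamma|>1\ge|\delta|$. Choose $\xi$ so that $V_n=\xi_1\gamma^{n-1}+\xi_2\delta^{n-1}$, with $0^0=1$. The bound above shows that the rate is at most $\log|\gamma|$.

Conditioning also on $\xi_2$ leaves the estimation problem of order one, with a positive prior variance. Its limit in the proof of Theorem 3 does not depend on that variance. Thus
$$\mathbb EX_n^2\ge\operatorname{Var}(V_n\mid Y^{n-1},\xi_2)\to P_1(\gamma),$$
and so $P_1(\gamma)\le P$. We finish as in [1].

- If $P_1'(\gamma)=0$, then $(\gamma^2-1)h'=-\gamma h$, and (8) gives $\Pi(\gamma,\gamma)=P_1(\gamma)\le P$.
- Otherwise there are real $x$ arbitrarily close to $\gamma$ with $P_1(x)<P$. By (9), $\Pi(x,y)\to P_1(x)$ as $y\downarrow1$.

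In both cases $C^{\rm g}_{\rm SK2}(P)\ge\log|\gamma|$. $\square$
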